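# Critical pseudo-gap for density-wave order at any correlation length: application to quasi-one-dimensional conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-wave order in a static Gaussian backscattering field of rms amplitude $\psi$ is analysed for arbitrary correlation length $\xi$. The electronic free energy is shown to obey exact upper and lower variational principles. For every $\xi$, order of any amplitude is destroyed at a threshold $\psi^2$ of order $T_{MF}(T_{MF}+v_F/\xi)$, where $T_{MF}$ is the mean-field transition temperature. The threshold is found exactly for long and for short $\xi$. For $\xi\to\infty$ it is $\psi=1.43\,T_{MF}$, and the first-order transition reported previously is absent. The density of states left at the Fermi energy is proved to be of order $(v_F/\psi\xi)^{2/3}$.

---

Fluctuations of a density wave scatter electrons even where there is no long-range order. In the fluctuating gap model [1] they are represented by a static random potential, which opens a pseudo-gap. McKenzie [2,3] proposed that a pseudo-gap, enlarged by a magnetic field, can prevent density-wave order altogether. His calculation was for infinite correlation length. It gave no order for $\psi>T_{MF}$ and a first-order transition for $\psi\gtrsim2.6\,T$.

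Four questions remain.

(a) How quickly does the pseudo-gap fill in when $\xi$ is finite?

(b) Is order still destroyed at finite $\xi$? Residual states at the Fermi energy might restore the logarithmic instability.

(c) Where exactly is the phase boundary at large $\xi$, and what is its order?

(d) How does it connect to pair breaking by short-range disorder?

Earlier work at finite $\xi$ concentrated on (a). Sadovskii's continued fraction [4] gives a residual density of states $\rho(0)\propto\xi^{-1/2}$, but Tchernyshyov [5] showed that it is not exact for this model. Bartosch and Kopietz found the exponent 0.64 numerically [6]. Millis and Monien [7] found a value near $2/3$ numerically, although their analytic estimate gave $1/2$. Short-range disorder is known to act on a density wave as magnetic impurities act on a superconductor [8], and the white-noise model is solvable [6]. Recent exact solutions [9] concern noise that varies in time, and do not give the free energy in a static field. I know of no previous determination of the phase boundary of the Gaussian model at finite $\xi$.

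This Letter addresses all four questions. The physical picture is as follows. A slowly varying field removes states within $\psi$ of the Fermi energy. States survive only in regions where the field nearly vanishes. There its phase wanders rapidly, so these states cannot respond coherently to a uniform order parameter, and the logarithm stays cut off. When $\xi$ is short this dephasing is the whole effect, and its rate is $\psi^2\xi/v_F$.

Set $\hbar=k_B=v_F=1$ and $\kappa=1/\xi$. The Hamiltonian is that of Ref. [2],

$$H=-i\sigma_3\partial_x+\Delta\sigma_++\Delta^*\sigma_-,\qquad \Delta(x)=h+\delta(x),\tag{1}$$

with $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. The order parameter $h$ is uniform and may be taken real; write $s=h^2$. The field $\delta$ is complex Gaussian with zero mean, $\langle\delta\delta\rangle=0$, and

$$\langle\delta(x)\delta^*(x')\rangle=\psi^2e^{-\kappa|x-x'|}.\tag{2}$$

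Let $\Gamma(\omega,s)$ be the Lyapunov exponent of $H$ at energy $i\omega$, with $\omega>0$. The Thouless formula (see Ref. [6]) states that

$$\Gamma-\omega=\lim_{L\to\infty}\frac1{2L}\Big\langle\ln\det\frac{\omega^2+H^2}{\omega^2-\partial_x^2}\Big\rangle,\qquad \partial_\omega\Gamma=\int\frac{\omega\,\rho(E)\,dE}{\omega^2+E^2}.\tag{3}$$

Thus $\rho(0)/\rho_0$ is the limit of $\partial_\omega\Gamma(\omega,0)$ as $\omega\to0$, where $\rho_0=1/\pi$ is the free density of states. Up to a positive factor, the free energy relative to $h=0$ is $F$, where

$$\frac{F(s,T)}s=\ln\frac T{T_{MF}}+4\pi T\sum_\omega\Big[\frac1{2\omega}-D\Big],\qquad D=\frac{\Gamma(\omega,s)-\Gamma(\omega,0)}s .\tag{4}$$

Sums over $\omega$ run over $\pi T,3\pi T,\dots$. The system is ordered if $F<0$ for some $s>0$, so first-order transitions are included.

Let $\psi_-$ be the infimum of the $\psi$ for which there is no order at any temperature. Let $\psi_+$ be the supremum of the $\psi$ for which there is order at some temperature. The clean zero-temperature gap is $\Delta_B=\pi e^{-\gamma_E}T_{MF}$, with $\gamma_E$ Euler's constant. The symbols $c$ and $C$ denote positive absolute constants. The results are the following.

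(a) *For $0<\kappa\le\psi$,*

$$c\,(\kappa/\psi)^{2/3}\le\rho(0)/\rho_0\le15\,(\kappa/\psi)^{2/3}.\tag{5}$$

(b) *For every $\kappa\ge0$,*

$$0.33\,T_{MF}(2T_{MF}+\kappa)\le\psi_-^2\le\psi_+^2\le C\,T_{MF}(T_{MF}+\kappa).\tag{6}$$

(c) *At $\kappa=0$ the transition is continuous at all temperatures. With $\Theta(y)=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2/4y}$, it occurs where*

$$\int_0^\infty\frac{dt}t\Big[\Theta(tT_{MF}^2)-\frac{\Theta(tT^2)}{(1+t\psi^2)^2}\Big]=0 .\tag{7}$$

*This line ends at $\psi_c=\pi e^{-(1+\gamma_E)/2}T_{MF}\simeq1.43\,T_{MF}$, and $\psi_\pm\to\psi_c$ as $\kappa\to0$. For any $T_0>0$ and sufficiently small $\kappa$, the transition is continuous at all $T\ge T_0$.*

(d) *As $\kappa/T_{MF}\to\infty$,*

$$\psi_\pm^2=\tfrac12\Delta_B\kappa\,\Big[1+O\Big(\frac{T_{MF}}\kappa\ln\frac\kappa{T_{MF}}\Big)\Big].\tag{8}$$

The derivation starts from *an exact hierarchy of moments.* Take the solution of $H\Psi=i\omega\Psi$ that decays to the left. The ratio $a=i\Psi_1/\Psi_2$ lies in the unit disc and satisfies

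$$\frac{da}{dx}=-2\omega a+\Delta-\Delta^*a^2,\qquad\Gamma=\omega+\langle\Delta^*a\rangle .\tag{9}$$

The quantity $z=1-|a|^2$ obeys $dz/dx\ge4\omega-(4\omega+2|\Delta|)z$, so $1/z$ has finite moments of every order. Hence $\langle|a|^n\rangle$ decays faster than any power of $n$, which justifies rearranging the sums over $n$ below.

For functions of the value of $\delta$ at one point, put $(f,g)=\langle f^*g\rangle$. The field (2) is a reversible Markov process with semigroup $e^{-xK}$, where

$$K=\kappa(\delta\partial+\delta^*\bar\partial-2\psi^2\partial\bar\partial),\qquad\partial=\partial/\partial\delta .$$

Say that a function has *charge* $m$ if it gains a factor $e^{im\theta}$ under $\delta\to e^{i\theta}\delta$. Different charges are orthogonal, $K$ preserves charge, and $K\ge\kappa|m|$ on charge $m$. The functions $1$, $\delta$ and $|\delta|^2-\psi^2$ have eigenvalues $0$, $\kappa$ and $2\kappa$.

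Define $u_n(\delta)=\langle a(0)^n\mid\delta(0)=\delta\rangle$. From (9),

$$a(0)^n=n\int_0^\infty dx\,e^{-2n\omega x}\,(\Delta a^{n-1}-\Delta^*a^{n+1})(-x).$$

Given $\delta(-x)$, the variable $a(-x)$ is independent of $\delta(0)$. Averaging therefore gives, for $n\ge1$,

$$S_nu_n=b_n[u],\qquad S_n=2\omega+K/n,\qquad b_n[w]=\Delta w_{n-1}-\Delta^*w_{n+1},\tag{10}$$

with $w_0=1$ always. Multiply by $u_n^*$, average, and sum over $n$. The real parts telescope, and $(\Delta,u_1)$ is real by the symmetry $\delta\to\delta^*$, so

$$\Gamma-\omega=(\Delta,u_1)=\sum_{n\ge1}(u_n,S_nu_n).\tag{11}$$

*The hierarchy yields two variational principles.* They resemble those for convection-diffusion problems [10]. For any trial sequence $w$,

$$\mathcal L[w]\le\Gamma-\omega\le\mathcal U[w],\tag{12}$$

where, with $n\ge1$ and $b_n=b_n[w]$,

$$\mathcal U=\sum_{n\ \rm even}(w_n,S_nw_n)+\sum_{n\ \rm odd}(b_n,S_n^{-1}b_n),$$

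$$\mathcal L=2\,{\rm Re}(\Delta,w_1)-\sum_{n\ \rm odd}(w_n,S_nw_n)-\sum_{n\ \rm even}(b_n,S_n^{-1}b_n).$$

Indeed, $\mathcal U$ is a convex quadratic function of the even components, and $\mathcal L$ is a concave quadratic function of the odd ones. By (10) both are stationary at $w=u$, and by (11) both equal $\Gamma-\omega$ there. Since the bounds touch, they may be differentiated at fixed $w=u$:

$$\partial_\omega\Gamma=1+2\sum_{n\ge1}(-1)^n\|u_n\|^2 .\tag{13}$$

From here on $u_n$ denotes the solution at $h=0$, and $b_n^0=S_nu_n$. Both have charge $n$. Put $\lambda=2\omega+\kappa$ and $N^2=\sum\|u_n\|^2$. Equation (11) and $|u_1|\le1$ give

$$\lambda N^2\le\psi\|u_1\|,\qquad N^2\le\min(\psi/\lambda,\ \psi^2/\lambda^2).\tag{14}$$

*An upper bound on $D$* follows by taking $w_2=u_2+h\tau\delta/\psi^2$ in $\mathcal U$, with $\tau\ge0$, and $w_n=u_n$ otherwise. Grouped by charge,

$$\begin{aligned}
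b_1&=(b_1^0-s\tau\delta/\psi^2)+h(1-\tau|\delta|^2/\psi^2)-hu_2,\\
b_3&=b_3^0+h(u_2+\tau\delta^2/\psi^2)-hu_4+s\tau\delta/\psi^2,\\
b_n&=b_n^0+hu_{n-1}-hu_{n+1}\qquad(n\ge5).
\end{aligned}$$

The change in $(w_2,S_2w_2)$ is $s\tau^2(2\omega+\kappa/2)/\psi^2$. The charge-zero part of $b_1$ contributes $s[(1-\tau)^2/2\omega+\tau^2/(2\omega+2\kappa)]$. The only cross term with a $b^0_n$ is $-2s\tau(\delta,u_1)/\psi^2\le0$, which is dropped. For the remaining terms use $\|\delta^2\|^2=2\psi^4$, and $S_n\ge\lambda\min(1,|m|/n)$ on charge $m$. The result is

$$D\le\frac{(1-\tau)^2}{2\omega}+\frac{\tau^2(2\omega+\kappa/2)}{\psi^2}+\frac{(7+4s/\psi^2)\tau^2+4N^2}\lambda .\tag{15}$$

*A lower bound* follows by taking $w_1=u_1+ht$ in $\mathcal L$, with $t$ a positive constant. Now $b_2=b_2^0+h(u_1+t\delta)-hu_3+st$, and $b_n$ for $n\ge4$ has the same form as above. With $\mu=2\omega+\kappa/2$,

$$D\ge2t-2\omega t^2-\frac{st^2}{2\omega}-\frac{(\|u_1\|+t\psi)^2}\mu-\frac7{3\lambda}\sum_{n\ge3}\|u_n\|^2 .$$

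Write $\|u_1\|=y\psi/\lambda$, with $0\le y\le1$. By (14) the last sum is at most $y(1-y)\psi^2/\lambda^2$. Also $\mu\le\lambda$, and for $t\ge1/(6\lambda)$,

$$(t+y/\lambda)^2+\tfrac73\,y(1-y)/\lambda^2\le(t+1/\lambda)^2 .$$

For such $t$, therefore,

$$D\ge2t-2\omega t^2-\frac{st^2}{2\omega}-\frac{\psi^2}\mu\Big(t+\frac1\lambda\Big)^2 .\tag{16}$$

Choosing $t=1/(2\omega)$ and using $(4\omega+\kappa)(4\omega+3\kappa)\le4\lambda^2$ gives

$$D\ge\frac1{2\omega}-\frac{2\psi^2}{\omega^2(4\omega+3\kappa)}-\frac s{8\omega^3}.\tag{17}$$

*A second upper bound relates $D$ to the density of states,* in the spirit of Anderson's theorem [11]. We have $\omega^2+H^2=A+W$, where $A=\omega^2+s+H_{h=0}^2$ and $W=2h\,{\rm Re}\,\delta$. Replacing $\delta$ by $-\delta$ and conjugating with $\sigma_3$ leaves $A$ unchanged and reverses $W$. Concavity of $\ln\det$ then gives $\langle\ln\det(A+W)\rangle\le\langle\ln\det A\rangle$. By (3), $\Gamma$ is also concave in $\omega^2$. Hence

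$$\Gamma(\omega,s)\le\Gamma(\sqrt{\omega^2+s},0),\qquad D\le\frac{\partial_\omega\Gamma(\omega,0)}{2\omega}.\tag{18}$$

The four results can now be proved in turn.

**(a)** Set $h=0$ and write $\delta=re^{i\theta}$. Given the whole function $r(x)$, the phase $\theta$ has independent Gaussian increments of variance $2\eta\,dx$, where $\eta=\kappa\psi^2/2r^2$ [12]. Let $\tilde a=ae^{-i\theta}$ and $M_n=\langle\tilde a^n\mid r(\cdot)\rangle$. Then

$$p(\phi)=1+2\sum_{n\ge1}M_n\cos n\phi$$

is the conditional average of the Poisson kernel with pole at $\tilde a$.

Call a probability density on the circle *bell-shaped* if it is even and nonincreasing on $[0,\pi]$. Such densities are the mixtures of uniform densities on arcs $[-\beta,\beta]$. They are closed under convolution and weak limits.

The density $p$ is bell-shaped. To see this, start from $\tilde a=0$ far to the left, where $p=1$, and split each small step of (9) into three operations.

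1. The contraction $\tilde a\to e^{-2\omega dx}\tilde a$ convolves $p$ with a Poisson kernel.
2. The random rotation convolves $p$ with a wrapped Gaussian.
3. The flow $d\tilde a/dx=r(1-\tilde a^2)$ is a Möbius map, under which the Poisson kernel transforms as a density. It composes $p$ with an odd increasing map and multiplies it by a Poisson kernel peaked at $\phi=0$.

Each operation preserves the bell shape, and the splitting converges for every continuous $\delta(x)$.

Write $u_n=f_n(r)e^{in\theta}$. The density $p_r=1+2\sum f_n\cos n\phi$ is the average of $p$ at fixed $r(0)=r$, so it too is bell-shaped. Equation (13) says that

$$\partial_\omega\Gamma=\langle(p_r*p_r)(\pi)\rangle\le\langle1-f_1^2\rangle\le1 .\tag{19}$$

Here convolution is with respect to $d\phi/2\pi$. The first inequality holds because the minimum of a bell-shaped density is at most its integral against $1-\cos\phi$.

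For a uniform arc, $f_1=\sin\beta/\beta\ge0$ and $f_2=f_1\cos\beta$. So $f_2\le f_1$ in general, and $1-f_1^2\le2(1-f_2)$.

The first equation of (10) reads $(2\omega+K)u_1=\delta(1-f_2)$. Pair it with $g=\delta/(r^2+r_0^2)$, where $r_0^3=\kappa\psi^2$. Direct differentiation gives

$$|(2\omega+K)g|\le\frac\lambda r+\frac{4\kappa\psi^2r_0^2\,r}{(r^2+r_0^2)^3}.$$

The density of $r$ is $(2r/\psi^2)e^{-r^2/\psi^2}$, and $|u_1|\le1$. It follows that

$$\Big\langle\frac{r^2(1-f_2)}{r^2+r_0^2}\Big\rangle\le\frac{\sqrt\pi\,\lambda}\psi+\frac{\pi\kappa}{2r_0}.$$

The region $r\ge r_0$ contributes at most four times this to $\langle1-f_1^2\rangle$. The region $r<r_0$ contributes at most $r_0^2/\psi^2$. For $\epsilon=\kappa/\psi\le1$, this gives

$$\partial_\omega\Gamma(\omega,0)\le15\,(\epsilon^{2/3}+\omega/\psi).\tag{20}$$

For the opposite inequality, let $r_1^3=\kappa\psi^2/20$ and $\ell=4r_1^2/\kappa\psi^2$. Let $\mathcal G$ be the event that $r\le r_1$ throughout $[-\ell,0]$. On $\mathcal G$ we have $r/\eta\le1/10$ and $\int_{-\ell}^0\eta\,dx\ge2$. The conditional moments satisfy $|M_n|\le1$ and

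$$dM_n/dx=-(2n\omega+n^2\eta)M_n+nr(M_{n-1}-M_{n+1}).$$

Integrating gives $|M_n(0)|\le e^{-2n^2}+1/(5n)$ on $\mathcal G$, so $\sum M_n^2<1/4$.

Now $p_r*p_r$ is the average of $p*p'\ge0$ over two independent histories with the same $r(0)$. If both lie in $\mathcal G$, the Cauchy–Schwarz inequality gives $(p*p')(\pi)\ge1/2$. Thus

$$\partial_\omega\Gamma\ge\tfrac12\big\langle{\rm Prob}(\mathcal G\mid r(0))^2\big\rangle .$$

Measure $\delta$ in units of $r_1$ and $x$ in units of $\ell$. The process then has a fixed diffusion constant and a relaxation rate below 1. So ${\rm Prob}(\mathcal G\mid r(0))\ge c$ whenever $r(0)\le r_1/2$. The latter event has probability at least $c\,\epsilon^{2/3}$.

Finally, the limit $\omega\to0$ exists. Subtracting (10) at two frequencies and telescoping as in (11) gives

$$\kappa\Big(\sum\|u_n(\omega)-u_n(\omega')\|^2\Big)^{1/2}\le2|\omega-\omega'|\,\psi/\kappa,$$

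so (13) converges. This proves (5).

**(b)** Insert (17) in (4), let $s\to0$, and use $\omega\ge\pi T$ and $\sum\omega^{-2}=1/(8T^2)$:

$$\lim_{s\to0}\frac Fs\le\ln\frac T{T_{MF}}+\frac{\pi\psi^2}{T(4\pi T+3\kappa)}.$$

At $T=T_{MF}/2$ this is negative when $\psi^2<(\ln2)\,T_{MF}(T_{MF}+3\kappa/2\pi)$. That proves the lower bound in (6).

For the upper bound assume $\kappa>0$; the case $\kappa=0$ is covered by (c). Equations (18) and (19) give

$$D\le(\sqrt{\omega^2+s}-\omega)/s\le1/(2\omega).$$

So $F$ is at least the clean free energy, which in turn is at least its zero-temperature value $\tfrac s2\ln(s/e\Delta_B^2)$. Order therefore requires $T<T_{MF}$ and $s<e\Delta_B^2<9T_{MF}^2$. We may assume $\psi\ge T_{MF}$, so that $s\le9\psi^2$.

Suppose $D\le X(\omega)$ for $\omega<\omega_*$, with $X$ positive and nonincreasing. Drop the terms of (4) with $\omega\ge\omega_*$, which are nonnegative. The others satisfy

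$$2\pi T\sum_{\omega<\omega_*}\frac1\omega\ge\ln\frac{\omega_*}{\pi T},\qquad \pi T\sum_{\omega<\omega_*}X\le\int_0^{\omega_*}X\,d\omega .$$

Hence, at every temperature,

$$\frac Fs\ge\ln\frac{\omega_*}{\pi T_{MF}}-4\int_0^{\omega_*}X\,d\omega .\tag{21}$$

If $\kappa\ge\psi$, take $\omega_*=\psi^2/\kappa$. Equation (15) with $\tau=1$, together with (14), allows $X=50/\omega_*$.

If $\kappa\le\psi$, take $\omega_*=\psi$. The same two equations, together with (18) and (20), allow

$$X=\min\Big\{\frac{50}{\epsilon^2\psi},\ \frac{8\epsilon^{2/3}}\omega+\frac8\psi\Big\}.$$

Splitting the integral at $\omega=\epsilon^3\psi$ gives, for any $\omega_0\le\psi$,

$$\int_0^{\omega_0}X\,d\omega\le50\epsilon+24\,\epsilon^{2/3}\ln(1/\epsilon)+8\omega_0/\psi .\tag{22}$$

In both cases the integral in (21) is bounded by an absolute constant. So $F>0$ once $\min(\psi,\psi^2/\kappa)>CT_{MF}$, which completes (6). The term $\epsilon^{2/3}\ln(1/\epsilon)$ in (22) bounds the contribution of the residual states. It is small because (15) cuts off their logarithm.

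**(c)** At $\kappa=0$, Eq. (9) gives $\Gamma=\langle\sqrt{\omega^2+|\Delta|^2}\rangle$. The Gaussian integral

$$\langle e^{-t|\Delta|^2}\rangle=\frac{e^{-st/(1+t\psi^2)}}{1+t\psi^2}$$

then yields

$$\partial_s\Gamma=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,\frac{e^{-t\omega^2-st/(1+t\psi^2)}}{(1+t\psi^2)^2}.$$

Poisson summation gives $2\pi T\sum e^{-t\omega^2}=\sqrt{\pi/4t}\;\Theta(tT^2)$. Writing $\ln(T/T_{MF})$ as a Frullani integral,

$$\partial_sF=\frac12\int_0^\infty\frac{dt}t\Big[\Theta(tT_{MF}^2)-\Theta(tT^2)\,\frac{e^{-st/(1+t\psi^2)}}{(1+t\psi^2)^2}\Big].\tag{23}$$

By Jacobi's product formula, $\Theta$ decreases from 1 to 0. Hence $\partial_s^2F>0$: *the free energy is strictly convex in $s$, and a first-order transition is impossible.* The transition lies at $\partial_sF(0,T)=0$, which is (7). This coefficient increases with both $T$ and $\psi$.

To find the end point, use the equivalent form

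$$2\,\partial_s\Gamma\big|_{s=0}=\frac12\Big\langle\frac{\omega^2}{(\omega^2+r^2)^{3/2}}+\frac1{(\omega^2+r^2)^{1/2}}\Big\rangle .\tag{24}$$

Its integral over $0<\omega<\Lambda$ is $\langle\ln(2\Lambda/r)\rangle-\tfrac12$ for large $\Lambda$, and $\langle\ln r\rangle=\ln\psi-\gamma_E/2$. Subtracting it from $\ln(2\Lambda/\Delta_B)$ gives $\partial_sF(0,0)=\ln(\psi/\psi_c)$.

Equation (24) also locates the disagreement with Refs. [2,3]. Its two terms are the responses to an order parameter parallel and perpendicular to $\delta$ in the complex plane. Equation (50) of Ref. [3] contains only the parallel response, with full weight. Since the phase of $\delta$ is uniformly distributed, the two must be averaged.

Now let $\kappa$ be small, and use the subscripts $\kappa$ and $0$ to distinguish the two problems. In (12) take $w_n=a_0^n$, with $a_0=\Delta/(\omega+\sqrt{\omega^2+|\Delta|^2})$. Then $b_n[w]=2\omega w_n$, and $S_n^{-1}\le1/(2\omega)$ gives

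$$|\Gamma_\kappa-\Gamma_0|\le\sum_n\frac{(w_n,Kw_n)}n=\frac{\kappa\psi^2}8\Big\langle\frac1{\omega^2}+\frac1{\omega^2+|\Delta|^2}\Big\rangle\le\frac{\kappa\psi^2}{4\omega^2}.$$

To control derivatives, continue (9) to complex $h$, replacing $\Delta^*$ by $h+\delta^*$. On $|a|=1$ one has $d|a|^2/dx\le-4\omega+4|{\rm Im}\,h|$, so the disc stays invariant for $|{\rm Im}\,h|<\omega$. Apply Vitali's theorem to solutions started ever further to the left. It shows that $\Gamma$ is even and analytic in $h$ on this strip, with $|\Gamma-\omega|\le|h|+\psi$.

This bound is independent of $\kappa$. So, as $\kappa\to0$, $D$ and its $s$-derivatives converge uniformly on compact sets of $\omega>0$, $s\ge0$ and $\psi$. At large $\omega$, both $D-1/(2\omega)$ and $\partial_s^2\Gamma$ are $O(\omega^{-3})$ uniformly in $\kappa$. The first follows from (17) and $D\le1/(2\omega)$, and the second from Cauchy's estimate.

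Consequently $F/s$ and $\partial_s^2F$ converge uniformly for $T_0\le T\le T_{MF}$, $s\le9T_{MF}^2$ and bounded $\psi$. By (b) nothing outside this range matters. For small $\kappa$, then, $F$ remains strictly convex and the transition remains continuous above $T_0$. Letting $T_0\to0$ shows also that $\liminf\psi_-\ge\psi_c$.

For $\psi_+$, the estimate must hold down to $T=0$. Write

$$(F_\kappa-F_0)/s=4\pi T\sum_\omega(D_0-D_\kappa).$$

The frequencies above a fixed $\omega_0$ contribute $o(1)$, uniformly in $T\le T_{MF}$. Those below $\omega_0$ contribute at least $-4\int_0^{\omega_0}X\,d\omega$, because $D_0\ge0$. Use (22), and let $\kappa\to0$ and then $\omega_0\to0$. Since $F_0/s\ge\ln(\psi/\psi_c)$ by (23), it follows that $\limsup\psi_+\le\psi_c$.

**(d)** Put $\alpha=\psi^2/\kappa$. By (6) we may assume $T_{MF}\le\psi\le\kappa$, so that $\alpha\le\kappa$. Let

$$R(\omega)=\frac{C\alpha}{(\omega+\alpha)(\omega+\kappa)}.$$

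For $\omega\le\kappa$ take $\tau=\alpha/(\omega+\alpha)$ in (15). Then

$$\frac{(1-\tau)^2}{2\omega}+\frac{\tau^2}{2\alpha}=\frac1{2(\omega+\alpha)},$$

and by (14) the other terms are at most $R$. For $\omega>\kappa$ use $D\le1/(2\omega)$. In (16) take $t=1/[2(\omega+\alpha)]$ and use $\psi^2/\mu\le2\alpha$. Together these give

$$D\le\frac1{2(\omega+\alpha)}+R\quad(s\le9T_{MF}^2),\qquad\lim_{s\to0}D\ge\frac1{2(\omega+\alpha)}-R .$$

Moreover $4\pi T\sum R\le4\int_0^\infty R\,d\omega\le C(\alpha/\kappa)\ln(e\kappa/\alpha)$. Within this error, and at every temperature, both $\lim_{s\to0}F/s$ and the infimum of $F/s$ over $s\le9T_{MF}^2$ equal

$$\ln\frac T{T_{MF}}+\Psi\Big(\frac12+\frac\alpha{2\pi T}\Big)-\Psi\Big(\frac12\Big).$$

This is the Abrikosov–Gor'kov function [8], with $\Psi$ here the digamma function. Its infimum is $\ln(2\alpha/\Delta_B)$, approached as $T\to0$. Since $\alpha$ is of order $T_{MF}$ at the threshold by (6), this proves (8).

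These results change how the mechanism should be compared with experiment. For the parameters of (TMTSF)$_2$ClO$_4$ used in Ref. [2], $v_F=2\times10^5$ m/s and $T_{MF}=5$ K, the crossover length $\hbar v_F/k_BT_{MF}$ is about 3000 Å. The infinite-$\xi$ theory applies only well above this length. At $\xi=300$ Å, Eq. (6) guarantees order up to at least $\psi\simeq2T_{MF}$, and at shorter $\xi$ the controlling quantity is $\psi^2\xi$. The hysteresis of (BEDT-TTF)$_2$MHg(SCN)$_4$ near its kink field cannot be attributed to a first-order line of the infinite-$\xi$ model, since there is none.

Some limitations should be stated. As in Ref. [2], the fluctuations are static and Gaussian, with $\psi$ and $\xi$ as inputs. Nesting is perfect, and the order parameter is uniform and treated in mean-field theory. The constant $C$ in (6) obtained from this proof is large and has not been optimised. I have not shown that $\psi_-=\psi_+$ at finite $\xi$. Nor have I determined the order of the transition at finite $\xi$ outside the range stated in (c).

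In conclusion, a sufficiently strong static Gaussian field destroys density-wave order at every correlation length, even though states remain at the Fermi energy. The threshold crosses over from $\psi=1.43\,T_{MF}$ to $\psi^2=0.88\,T_{MF}v_F/\xi$ as $\xi$ decreases. The residual density of states vanishes at large $\xi$ with exponent exactly $2/3$.

---

[1] P. A. Lee, T. M. Rice, and P. W. Anderson, Phys. Rev. Lett. **31**, 462 (1973).

[2] R. H. McKenzie, Phys. Rev. Lett. **74**, 5140 (1995).

[3] R. H. McKenzie, Phys. Rev. B **52**, 16428 (1995); cond-mat/9508107.

[4] M. V. Sadovskii, Sov. Phys. JETP **39**, 845 (1974); **50**, 989 (1979).

[5] O. Tchernyshyov, Phys. Rev. B **59**, 1358 (1999).

[6] L. Bartosch and P. Kopietz, Phys. Rev. B **60**, 15488 (1999); L. Bartosch, Ann. Phys. (Leipzig) **10**, 799 (2001), cond-mat/0102160. The latter reviews the Riccati method, the Thouless formula and the white-noise solutions.

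[7] A. J. Millis and H. Monien, Phys. Rev. B **61**, 12496 (2000); cond-mat/9907223.

[8] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961); H. G. Schuster, Solid State Commun. **14**, 127 (1974); L. N. Bulaevskii and M. V. Sadovskii, Sov. Phys. Solid State **16**, 743 (1974).

[9] M. V. Sadovskii, arXiv:2611.01574; F. Z. Bendjeddou, D. V. Efremov, and M. N. Kiselev, arXiv:2611.08280. The latter also finds a fractional exponent for the filling of a pseudo-gap, by slow temporal noise.

[10] A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).

[11] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[12] This is the skew-product decomposition of a rotationally invariant planar diffusion. See K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths* (Springer, Berlin, 1965), Chap. 7.
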